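\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Bits}{\mathsf{Bits}}
\newcommand{\Stream}{\mathsf{Stream}}

\title{Entropy-Optimal Sampling with a Constant Number of Bit Operations per Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the generation of $N$ rolls of loaded dice from fair coin flips. Each die belongs to a fixed finite set of rational distributions and may be chosen after the earlier rolls are seen. A Knuth--Yao tree for the whole sequence uses the fewest flips possible, on average less than two above the total entropy. In known samplers for this problem, however, the work per roll grows without bound as the entropy lost per roll tends to zero. We show that the exact optimum is attainable with $O(1)$ bit operations per roll. Given $N$, a multitape Turing machine follows an entropy-optimal tree online in expected time $O(N)$ and, with overwhelming probability, in polylogarithmic space. Except with negligible probability, such a tree is also evaluated by a Boolean circuit with $O(N)$ gates beyond those that choose the dice. One part of the construction yields circuits of size $O(N+\lambda\log^{10}\lambda)$ that sample $N$ coins of any real bias within statistical distance $2^{-\lambda}$, improving on the $O(\log\lambda)$ gates per coin of Champion, shelat, and Ullman.
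\end{abstract}

\section{Introduction}

A simulation, or a cryptographic device that needs noise, asks for a long sequence of random variates and must make all of them from fair coin flips. The resources at stake are flips, time, and space. Knuth and Yao~\cite{KY} determined the least possible number of flips. Every discrete distribution has an optimal sampler, and its \emph{toll}, the expected number of flips minus the Shannon entropy, is less than two.

Draper and Saad~\cite{ALDR} asked whether so small a toll is compatible with little time and space. Their Amplified Loaded Dice Roller (ALDR) is fast and compact and has toll less than two for a single draw. It is not always optimal, and they ask whether the remaining gap can be closed.

The conflict between the three resources is much sharper for a sequence of $N$ draws. Repeating a single-draw sampler takes constant time per draw, but pays the toll $N$ times. Applying the Knuth--Yao method or the interval algorithm~\cite{HH} to the joint distribution pays it once, but computes with numbers of $\Theta(N)$ bits. Randomness recycling~\cite{RR,DHS} lies in between: it loses $\varepsilon$ flips per draw and multiplies and divides numbers of $\Theta(\log(1/\varepsilon))$ bits. In each case a smaller toll is bought with more arithmetic per sample. We show that, for a fixed set of dice and a known $N$, this price need not be paid.

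\subsection{Main Results}

\begin{problem}\label{prob}
Fix distributions $P_1,\dots,P_c$ on $n$ outcomes, called \emph{dice}. All their probabilities are multiples of $1/m$, and none of them is a point mass. The sampler is given $N$. For $i=1,\dots,N$, a \emph{controller} requests a die $j_i$ as a function of $x_1,\dots,x_{i-1}$, and the sampler answers with $x_i$. The output must have the exact distribution
\[
p(x_1,\dots,x_N)=\prod_{i=1}^N P_{j_i}(x_i).
\]
\end{problem}

Special cases include independent samples and paths of a rational Markov chain without deterministic states. A randomized controller is covered by conditioning on its own randomness. We prove the following.

\begin{itemize}
\item Theorem~\ref{thm:online} gives an exact online sampler that is entropy optimal for $p$, for every controller. It takes $O(N)$ expected steps on a multitape Turing machine, and uses $(\log N)^{O(1)}$ space except with probability $N^{-\omega(1)}$.
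\item Theorem~\ref{thm:circuit} gives a Boolean circuit that evaluates an entropy-optimal sampler for $p$, except with probability $2^{-\lambda}$. It adds $O(N)+\lambda^{O(1)}$ gates to the controller. For independent rolls its depth is $\lambda^{O(1)}$.
\item Theorem~\ref{thm:real} treats arbitrary real probabilities at statistical distance $2^{-\lambda}$. Up to lower-order terms, $N$ independent samples from a distribution $Q$ on $n$ outcomes need $O(N\log^2n)$ gates and $NH(Q)$ flips. For a biased coin the size is $O(N+\lambda\log^{10}\lambda)$, and $\Omega(N+\lambda)$ can be necessary.
\end{itemize}

In the first two results the number of flips equals the Knuth--Yao minimum, and the work is optimal up to a constant factor. We know of no earlier sampler that combines a bounded total toll with a bounded number of bit operations per roll, even for a fair three-sided die. Table~\ref{tab} gives a comparison. The other methods listed there do not need $N$ in advance and accept dice as input. Our constants are also very large, so the results concern complexity and are not a proposal for practice.

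\begin{table}[t]
\centering
\caption{Exact samplers for $N$ rolls from a fixed set of dice. $\widetilde O(f)$ means $f\,(\log f)^{O(1)}$.}
\label{tab}
\begin{tabular}{|llll|}
\hline
\textbf{Method} & \textbf{Total Toll} & \textbf{Bit Operations per Roll} & \textbf{Space}\\ \hline\hline
Knuth--Yao refinement~\cite{KY,RR} & minimal ($<2$) & $\widetilde O(N)$ & $O(N)$ \rule{0pt}{2.6ex}\\
Interval algorithm~\cite{HH} & $<3$ & $\widetilde O(N)$ & $O(N)$\\
ALDR for each roll~\cite{ALDR} & $<2N$ & $O(1)$ & $O(1)$\\
Recycling~\cite{RR} & $\varepsilon N+O(\log(1/\varepsilon))$ & $\widetilde O(\log(1/\varepsilon))$ & $O(\log(1/\varepsilon))$\\
Recycling~\cite{DHS} & $O(\log N)$ & $\widetilde O(\log N)$ & $O(\log N)$\\
\textbf{Theorem~\ref{thm:online}} & minimal ($<2$) & $O(1)$ & $(\log N)^{O(1)}$\\ \hline
\end{tabular}
\end{table}

\subsection{Related Sampling Techniques}

\paragraph*{Exact Samplers}
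Knuth and Yao observed that an optimal tree for a sequence can be refined one symbol at a time~\cite{KY}. The \emph{steps} of Section~\ref{sec:look} are a form of this refinement. Our \emph{rounds} scale integer weights to fill almost all of an available range, which is the amplification idea of~\cite{ALDR}, but they refine the leftover range and never restart. The way we keep the unused part of a random word comes from randomness recycling~\cite{RR}. Draper and Saad~\cite{LB} prove that a loss of $\varepsilon$ per sample requires $\Omega(\log(1/\varepsilon))$ bits of state. Bodini and Durand~\cite{BD1,BD2} sample words and trees in linear time with a number of flips that is optimal to first order.

\paragraph*{Approximate Samplers}
Secure computation needs samplers in the form of circuits. For $N$ coins of a given real bias and error $2^{-\lambda}$, the best bound we know is $O(\log(\lambda+\log N))$ gates per coin, due to Champion, shelat, and Ullman~\cite{CSU}. Horacsek, Lee, Shinkar, Viola, and Zhou~\cite{HLSVZ} sample dyadic product distributions with $\varepsilon N$ excess flips in $\mathrm{NC}^0$, with a locality that depends on $\varepsilon$.

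\paragraph*{Variations}
Extraction is the opposite problem, in which biased bits are made fair. Elias~\cite{Elias} cuts each type class into pieces whose sizes are powers of two. Peres~\cite{Peres} recurses on the information that is left over, and Pae~\cite{Pae} organizes such recursions with binarization trees. Section~\ref{sec:lossless} runs a recursion of this kind backward. Turning unused samples back into flips, as we do in Section~\ref{sec:rounds}, is in the spirit of bits-back coding~\cite{FH}. The use of linear forms in logarithms to compare products of powers follows Etessami, Stewart, and Yannakakis~\cite{ESY}.

Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:look} shows that a sampler may read far ahead and scramble what it has read, and still be exactly optimal. Section~\ref{sec:lossless} generates many samples from fair bits and few biased coins. Section~\ref{sec:rounds} uses this to serve adaptive requests at linear cost. Section~\ref{sec:impl} proves the main theorems, and Section~\ref{sec:remarks} lists open questions.

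\section{Preliminaries}\label{sec:prelim}

Logarithms are binary unless written $\ln$, and $[M]=\{0,\dots,M-1\}$. For $0<\mu\le1$, let
\[
\epsilon_t(\mu)=\floor{2^t\mu}\bmod2,\qquad \ell(\mu)=\ceil{\log(1/\mu)},\qquad\text{so that}\quad 1\le2^{\ell(\mu)}\mu<2 .
\]
Fix $\kappa>0$ such that every probability of every die is at most $2^{-\kappa}$. Outcomes of probability zero are ignored. Implied constants may depend on the dice unless they are called absolute.

\subsection{Entropy-Optimal DDG Trees}

A sampler that reads fair flips defines a binary tree with leaves labeled by outputs, its \emph{discrete distribution generating} (DDG) tree. The tree is \emph{entropy optimal} if no tree with the same output distribution has smaller expected depth.

\begin{theorem}[Knuth and Yao~\cite{KY}]\label{thm:ky}
A DDG tree for a finite distribution $p$ is entropy optimal if and only if it has exactly $\epsilon_t(p(x))$ leaves labeled $x$ at depth $t$, for all $x$ and $t$. Such a tree has expected depth less than $H(p)+2$.
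\end{theorem}

A \emph{cell} of depth $t$ is an interval $[a2^{-t},(a+1)2^{-t})$ with $a$ an integer. We identify the flips with the binary digits of a uniform number in $[0,1)$, so the nodes of a DDG tree are cells. The interval $[0,\mu)$ is the disjoint union of its \emph{maximal cells}
\[
\bigl[(\floor{2^t\mu}-1)2^{-t},\ \floor{2^t\mu}2^{-t}\bigr)\qquad(\epsilon_t(\mu)=1),
\]
and every cell contained in $[0,\mu)$ lies in one of them.

\subsection{Models of Computation}\label{sec:models}

Circuits have fan-in two and unrestricted fan-out. Machines are multitape Turing machines with an instruction that returns a flip. Requests and answers pass through one-way tapes that do not count as space. Neither model has unit-cost word operations or random access.

We use three standard facts. Counting the ones among $L$ bits, and writing a number at most $L$ in unary, take $O(L)$ gates. A window of $w\le L$ bits at a variable position in an $L$-bit register can be read or overwritten with $O(L+w\log w)$ gates, by selecting two aligned blocks and shifting. Conversion between binary and a given mixed radix of total length $s$ takes $\widetilde O(s)$ gates, by divide and conquer with fast multiplication and division~\cite{SS,RT}. These circuits have polylogarithmic depth, and a machine performs the same tasks within the same bounds.

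A \emph{routing rule} assigns a bijection $A\to B$ to each pair of sets $A,B\subseteq[L]$ of equal size. To \emph{route} is to move one bit from each position of $A$ to its image, or back, given $A$ and $B$ as bit vectors. Our constructions are correct for any routing rule. On a machine we use the increasing bijection, which takes $O(L)$ steps. In a circuit we use the following rule.

\begin{lemma}[Routing]\label{lem:route}
For some routing rule, routing in either direction is done by circuits of size $O(L)$ and depth $(\log L)^{O(1)}$ that are constructible in polynomial time.
\end{lemma}

The circuits of~\cite{ALS,LS}, which build on Pippenger's self-routing superconcentrators~\cite{Pip}, give this with an extra factor polynomial in $\log^*L$. We cannot afford that factor, so a proof is included in the Appendix.

\section{Lookahead Without Loss}\label{sec:look}

\subsection{Main Idea}

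After producing a prefix $h$ of the output, the sampler holds a point $z\in[0,\mu)$, where $\mu=p(h)$ is called the \emph{mass}. Initially $\mu=1$ and the digits of $z$ are the flips. If $R$ rolls remain, every leaf that can still be reached has depth about $\ell(\mu)+\kappa R$ or more. The digits up to that depth will be read in any case. We may therefore read them now and apply any convenient bijection to them.

\begin{definition}[Sorted split]
Let $\mu=\mu_1+\dots+\mu_n$. List the maximal cells of all the intervals $[0,\mu_i)$ by increasing depth, breaking ties by $i$. Lay copies of them side by side, starting at $0$, and call the copies \emph{tiles}. The \emph{sorted split} is the bijection from $[0,\mu)$ to $\{(i,z'):0\le z'<\mu_i\}$ that translates each tile onto the cell it copies.
\end{definition}

Each tile starts at a multiple of its own length, so it is a cell. Hence the preimage of any cell in $[0,\mu_i)$ is a cell of the same depth inside one tile. The tiles of depth at most $t$ are determined by the integers $\floor{2^t\mu_i}$, and they leave uncovered a length of
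\begin{equation}\label{eq:uncovered}
\sum_i\bigl(\mu_i-2^{-t}\floor{2^t\mu_i}\bigr)<n2^{-t}.
\end{equation}

\begin{definition}[Steps and rounds]\label{def:round}
A \emph{step} serves one request $j$ by applying to $z$ the sorted split with $\mu_i=\mu P_j(i)$.

A \emph{round} of length $L$ and depth $d$ serves $L$ requests. Let $q(x)$ be the conditional probability that the next $L$ outputs are $x$, which is a multiple of $m^{-L}$. Let $M$ be the largest multiple of $m^{cL}$ with $M\le2^d\mu$. The round uses a bijection
\begin{equation}\label{eq:psi}
\Psi:[M]\to\{(x,Z'):Z'\in[Mq(x)]\}
\end{equation}
and branches on $Z=\floor{2^dz}$.
\begin{enumerate}
\item If $Z<M$, let $(x,Z')=\Psi(Z)$. Output $x$ and add $(Z'-Z)2^{-d}$ to $z$.
\item If $Z\ge M$, subtract $M2^{-d}$ from $z$. Perform $L$ steps, starting from the mass $\mu-M2^{-d}$, to obtain $x$. Then add $Mq(x)2^{-d}$ to $z$.
\end{enumerate}
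\end{definition}

For each $x$, the first branch covers $[0,Mq(x)2^{-d})$ and the second covers the rest of $[0,\mu q(x))$. Thus steps and rounds are bijections made of countably many translations, and they preserve measure. It follows that each prefix $h$ has probability $p(h)$, and that \emph{after each step or round, $z$ is uniform on $[0,p(h))$ given $h$}.

The sampler reads a flip in only two situations: when it starts a round and knows fewer than $d$ digits of $z$, and when it must apply a sorted split and the known digits do not place $z$ in a single tile. After $t$ flips, every change made to $z$ has been a multiple of $2^{-t}$. So the sampler knows the cell of depth $t$ that contains $z$, and the later digits of $z$ are the unread flips.

\subsection{Analysis of Entropy Cost}

\begin{theorem}[Lookahead is free]\label{thm:look}
Serve the $N$ requests by any sequence of steps and rounds whose parameters depend only on the outputs so far. Suppose that each round that starts at mass $\mu$ with $R$ requests left satisfies
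\begin{equation}\label{eq:safe}
d\le\ell(\mu)+\kappa R-1 .
\end{equation}
Then the sampler is entropy optimal for $p$, whatever the bijections $\Psi$ are. If the last operation is a step, the number of flips read is the depth of the tile that it uses.
\end{theorem}

\begin{proof}
The operations compose to a bijection $f$ from $[0,1)$ to $\{(x,z):0\le z<p(x)\}$. Fix a complete output $x$ and a maximal cell $J$ of $[0,p(x))$, of depth $t$. For every round on the way to $x$,
\[
2^{-t}\le p(x)\le\mu2^{-\kappa R}<2^{1-\ell(\mu)-\kappa R}\le2^{-d},
\]
so $t>d$.

Pull $J$ back through the operations in reverse order. We claim that it remains a cell of depth $t$. This was noted above for a sorted split. In a round, the images of the two branches meet at a multiple of $2^{-d}$, so the cell lies in just one of them. In the first branch it lies inside a single cell of depth $d$ and is translated by a multiple of $2^{-d}$. In the second it passes through two such translations and $L$ sorted splits. This proves the claim, so $I=f^{-1}(\{x\}\times J)$ is a cell of depth $t$.

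If the initial point lies in $I$, then $t$ digits suffice for every operation. The sampler therefore reads at most $t$ flips and outputs $x$. At the end, the known cell lies in $[0,p(x))$ and meets $J$, so it is contained in $J$. Hence exactly $t$ flips are read, and $I$ is a leaf. The cells $I$ partition $[0,1)$, so there are no other leaves, and Theorem~\ref{thm:ky} applies. A final step uses the tile that copies $J$.
\end{proof}

It remains to find a bijection $\Psi$ that is almost always cheap to evaluate.

\section{Lossless Generation from Few Biased Coins}\label{sec:lossless}

\subsection{Main Idea}

In this section we allow ideal biased coins, which will be expensive to simulate, and we try to use few of them. Cut $\{0,1\}^4$ into six \emph{classes}: the strings of weight $0$, $1$, $3$, and $4$, and two sets of sizes four and two that partition the strings of weight $2$. Given its class, a block of four independent coins of equal bias is uniform on $1$, $2$, or $4$ strings, so it can be made from fair bits. The class itself is named by at most three biased binary decisions. Four biased bits have thus been traded for three, and we can recurse.

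\begin{definition}[Toss programs]
A \emph{toss program} for a distribution is a deterministic procedure that makes a bounded number of coin tosses, with biases that may depend on earlier outcomes, and returns a value with that distribution. It is \emph{lossless} if the returned value determines all the outcomes.

The program may raise an \emph{alarm}, after which it carries on. Until the first alarm its tosses follow a fixed list of \emph{slots}, and a run without an alarm uses the whole list. There are $F$ \emph{fair slots}, of bias $1/2$, and $G$ \emph{coin slots}. A coin slot has a fixed bias, but earlier outcomes may \emph{disable} it, in which case its bias is $0$.

A \emph{forward circuit} computes the enable bit of each coin slot from the earlier outcomes, reports whether there is an alarm, and computes the returned value if there is none. Its depth counts each outcome as depending on its enable bit. A \emph{backward circuit} recovers the outcomes of a run without an alarm from the returned value.
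\end{definition}

Fix an integer $\lambda\ge1$. A \emph{direct draw} from a distribution with $s$ possible outcomes uses $s-1$ coin slots. The $i$th slot decides whether the result is the $i$th outcome, given that it is not an earlier one, and is disabled once the result is known. A direct draw can be disabled as a whole.

We define three mutually recursive programs. Each returns $L$ independent symbols, and does nothing if $L=0$.

\medskip\noindent
$\Mix(Q,L)$, for a decomposition $Q=\theta_0Q_0+\theta_1Q_1$ in which $Q_0$ and $Q_1$ have disjoint supports. Put $\Delta=\ceil{\sqrt{\lambda L}}$ and $L_i=\max\{0,\floor{\theta_iL}-\Delta\}$.
\begin{enumerate}
\item Obtain $L$ marks from $\Bits(\theta_1,L)$. Let $B_i$ be the set of positions with mark $i$.
\item If $\bigl||B_1|-\theta_1L\bigr|>\Delta$, raise the alarm, fill each $B_i$ by direct draws from $Q_i$, and return.
\item Otherwise $L_i\le|B_i|\le L_i+2\Delta$ for both $i$. For $i=0,1$, obtain $L_i$ symbols of law $Q_i$ from a subprogram. Follow them by $2\Delta$ direct draws from $Q_i$, of which the first $|B_i|-L_i$ are enabled. Route these $|B_i|$ symbols to $B_i$.
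\end{enumerate}

\medskip\noindent
$\Bits(\theta,L)$, for coins of bias $\theta\in(0,1)$. If $L\le\lambda$, use $L$ coin slots. Otherwise use coin slots for $L\bmod4$ bits, and generate $\floor{L/4}$ blocks of four bits as follows. Place the six classes at the leaves of a binary tree whose root has two subtrees with three leaves each. Apply $\Mix$ at each of its five internal nodes, to the law of a block conditioned on the classes below that node. The subprogram at a leaf uses $0$, $1$, or $2$ fair slots per block.

\medskip\noindent
$\Stream(Q,L)$, for $Q$ on $\{0,1\}^k$. If $Q$ is a point mass or $L\le\lambda$, use $L$ direct draws. Otherwise apply $\Mix$, splitting on the first bit that is not constant under $Q$, with $\Stream$ as the subprogram.

\medskip
The subprograms deliberately produce slightly too few symbols. Their lengths are then fixed in advance, as a circuit requires, and no symbol is ever thrown away.

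\subsection{Analysis of Circuit Size}

\begin{theorem}[Lossless streams]\label{thm:stream}
Let $Q$ be any distribution on $\{0,1\}^k$ and let $n=2^k\ge2$. Then $\Stream(Q,L)$ is a lossless toss program for $Q^L$ with
\[
F=O(kL),\qquad G=O(n^2\lambda^{0.1}L^{0.9}),\qquad\Pr(\text{alarm})=O(nL)\,2^{-\lambda}.
\]
It has forward and backward circuits of size $O(k^2L+kn^2\lambda^{0.1}L^{0.9})$ and depth $(k+\log L)^{O(1)}$. These constants are absolute.

For a fixed rational $Q$, the biases of any run, and the run that returns a given value, are computable in polynomial time. After a polynomial-time precomputation, a machine does the work of either circuit in time proportional to the size bound.
\end{theorem}

\begin{proof}
\emph{Correctness.} In $\Mix$, the branch and the routing depend only on the marks. Given the marks, the positions of $B_i$ therefore receive independent symbols of law $Q_i$, so the output has law $Q^L$. The supports are disjoint, so the output determines the marks. It then determines the branch, the routing, the direct draws, and the outputs of the subprograms. Losslessness follows by induction, and this argument also recovers the run.

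\emph{One call of $\Mix$.} By Hoeffding's inequality, the call raises its own alarm with probability at most $2e^{-2\lambda}\le2^{-\lambda}$. Apart from its subcalls, it uses $O(n\Delta)$ coin slots and, by Lemma~\ref{lem:route}, $O(kL+kn\Delta)$ gates. The enable bits and the source set for the routing are read from $|B_i|$ written in unary. The backward circuit reads off the marks, routes in reverse, and decodes the direct draws, at the same cost. Note also that $L_0+L_1\le L$.

\emph{The program $\Bits$.} A call of length $L>\lambda$ makes five recursive calls to $\Bits$, one for each internal node of the class tree. These nodes lie on three levels, and on each level the lengths sum to at most $L/4$. The five lengths $K_1,\dots,K_5$ thus sum to at most $3L/4$. Outside these calls we use $O(L)$ gates and fair slots, and at most $C\sqrt{\lambda L}\le C\lambda^{0.1}L^{0.9}$ coin slots, for an absolute constant $C\ge1$. The lengths of all calls in the recursion sum to at most $4L$. Hence there are $O(L)$ gates, fair slots, and nonempty calls of $\Mix$ in total. By concavity,
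\[
\sum_{i=1}^5K_i^{0.9}\le5\,(3L/20)^{0.9}<0.91\,L^{0.9}.
\]
Since $1+0.91\cdot12<12$, induction bounds the number of coin slots by $12C\lambda^{0.1}L^{0.9}$. The base case holds because $L\le\lambda^{0.1}L^{0.9}$ when $L\le\lambda$.

\emph{The program $\Stream$.} The case $L\le\lambda$ is immediate. Otherwise the splitting on bits gives a tree with fewer than $2n$ nodes. Its internal nodes lie on at most $k$ levels, and on each level the lengths sum to at most $L$. Each node makes at most one call of $\Bits$ and $O(\lambda^{0.1}L^{0.9})$ direct draws. Summing gives the stated bounds. Calls are nested to depth $O(k+\log L)$, and the subcalls of a call can be evaluated in parallel, which gives the depth bound.

\emph{Machines.} Each level of the recursion in $\Bits$ divides the length by at least four and raises the denominators of the biases to at most the fourth power. So all biases have $O(L)$ bits. A call of $\Mix$ consists of its subcalls and a constant number of scans of strings of length $O(L+\Delta)$, which can be kept at the top of a stack. All runs without an alarm have the same call tree. The lengths and alarm thresholds can therefore be written beforehand on a tape, in unary and in order of use.
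\end{proof}

\section{Rounds at Linear Cost}\label{sec:rounds}

In this section $\lambda\ge\log N$ is larger than a suitable constant, and $\lambda^{12}\le L\le N$. An operation has \emph{cost} $s$ if it is performed by a circuit of size $O(s)$ and depth $\lambda^{O(1)}$, and also by a machine in $O(s)$ steps. The machine may use a precomputation of $L^{O(1)}$ steps that depends only on $L$ and $\lambda$.

\subsection{Leading Digits of the Mass}

The exact mass has up to $\Theta(N)$ bits, so we store only the number of times that each factor $a/m$ occurs in it. Optimality requires its true leading digits, and in general an approximation does not determine them. The following bound shows that here it does.

\begin{theorem}[Baker and W\"ustholz~\cite{BW}, special case]\label{thm:bw}
For each $s$ there is a constant $C(s)$ with the following property. Let $\alpha_1,\dots,\alpha_s$ be positive integers, and let $\beta_1,\dots,\beta_s$ be integers of absolute value at most $A$, where $A\ge3$. If $\Lambda=\sum_i\beta_i\ln\alpha_i$ is nonzero, then
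\[
\ln|\Lambda|\ge-C(s)\,\ln A\,\prod_i\max\{1,\ln\alpha_i\}.
\]
\end{theorem}

\begin{lemma}\label{lem:digits}
Let $\mu$ be a product of at most $N$ factors $a/m$ with $1\le a\le m$, given by their multiplicities. Then $\ell(\mu)$, and $\floor{2^t\mu}$ for $0\le t\le\ell(\mu)+\lambda$, are computable exactly at cost $\lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Let $v=2^t\mu<2^{\lambda+1}$. The number $\ln(v/\ceil v)$ is a linear form in $\ln2,\dots,\ln m$ and $\ln\ceil v$, with integer coefficients of size $O(N+\lambda)$. By Theorem~\ref{thm:bw} there is a constant $C$ such that either $v$ is an integer or $\ceil v-v\ge\eta$, where $\eta=2^{-C\lambda^2}$. Repeated squaring in floating point, with mantissas of $O(\lambda^2)$ bits, gives $\tilde v$ with $|\tilde v-v|<\eta/4$. In both cases $\floor v=\floor{\tilde v+\eta/2}$. Finally, $\ell(\mu)$ is the least $t$ with $\floor{2^t\mu}\ge1$, and a floating-point value of $\mu$ leaves only three candidates to test.
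\end{proof}

\begin{lemma}[Fast steps]\label{lem:step}
Given the earlier outputs, a step can be performed at cost $\lambda^{O(1)}$, except for a detected failure of probability at most $n2^{-\lambda}$. It touches only the digits of $z$ at positions $\ell(\mu),\dots,\ell(\mu)+\lambda$.
\end{lemma}

\begin{proof}
Let $t=\ell(\mu)+\lambda$. Lemma~\ref{lem:digits} gives the integers $\floor{2^t\mu_i}<2^{\lambda+1}$, and hence the tiles of depth at most $t$. Fail if $z$ is in none of them. By~\eqref{eq:uncovered} this has probability less than $n2^{-t}/\mu\le n2^{-\lambda}$. The digits of $z$ before position $\ell(\mu)$ are zero.
\end{proof}

\subsection{A Reversible Generator}

For a tuple $B=(B_1,\dots,B_c)$ of subsets of $[L]$, let $|B|=\sum_j|B_j|$. Let $P^B$ be the law of an array $y$ of independent symbols $y_{j,i}\sim P_j$, one for each $j$ and each $i\in B_j$.

\begin{lemma}[Reversible generator]\label{lem:gen}
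There is an integer constant $C_0$ with the following property. Let $1\le Y<2^{\lambda+1}$ and $b\ge C_0L$ be integers, and let $M\ge Y2^b$ be a multiple of $m^{|B|}$. Then there are a bijection
\[
\Phi:[M]\to\{(y,Z'):Z'\in[MP^B(y)]\}
\]
and a set of \emph{good} integers, comprising all but a fraction $O(L)2^{-\lambda}$ of $[Y2^b]$, such that the following hold.
\begin{enumerate}
\item $\Phi$ and $\Phi^{-1}$ are computable in time polynomial in $L$ and $\log M$.
\item Suppose that the integer argument is stored at a given position in a register of $O(L)$ bits. Given $B$, $Y$, and $b$, but not $M$, one can evaluate $\Phi$ on good integers and $\Phi^{-1}$ on their images at cost $O(L)+L^{0.9}\lambda^{O(1)}$. Failure is reported on all other arguments.
\end{enumerate}
The bijection and the good set may depend on the position and on the routing rule.
\end{lemma}

\begin{proof}
\emph{The program.} Take a copy of $\Stream(P_j,2^s)$ for every $j$ and every $2^s\le L$. Use it if $2^s$ occurs in the binary expansion of $|B_j|$, and route the $|B_j|$ symbols so produced to $B_j$. In an unused copy, drop the fair slots, disable the coin slots, and ignore the alarms. By Theorem~\ref{thm:stream}, this is a lossless program for $P^B$ with $F=O(L)$ and $G=O(\lambda^{0.1}L^{0.9})$, where only $F$ depends on $B$. Its alarm probability is $O(L)2^{-\lambda}$. One pair of circuits of size $O(L)$, with $B$ as an input, serves all $B$. Since $L\ge\lambda^{12}$ and $\lambda$ is large, $G\lambda\le L$. Choose $C_0$ so that always $F+G\lambda\le C_0L$.

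\emph{The fast procedure.} Write $Z=V2^b+U$ with $U\in[2^b]$, and fail if $V\ge Y$. Cut the first $G\lambda$ of the $b$ digits of $U$ into one word of $w=\lambda$ bits for each coin slot. Route the next $F$ digits to the fair slots, as words of $w=1$ bit. Let $U^*$ be the number formed by the last $b^*=b-G\lambda-F$ digits.

Now run the program. At a slot with current bias $\theta$ and word $W$, put $r_0=\floor{2^w(1-\theta)}$ and $r_1=\floor{2^w\theta}$, and proceed as follows:
\begin{equation}\label{eq:toss}
\begin{aligned}
W<r_0:&\quad\text{the outcome is }0,&&V\gets Vr_0+W;\\
r_0\le W<r_0+r_1:&\quad\text{the outcome is }1,&&V\gets Vr_1+W-r_0 .
\end{aligned}
\end{equation}
The only word that can fall in neither case is $2^w-1$, and only at a coin slot. Call this a \emph{tie}. Fail on a tie or an alarm. Otherwise return the output $y$ of the program and $Z'=V2^{b^*}+U^*$, and call $Z$ good.

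For uniform $Z\in[Y2^b]$ the words are independent and uniform, so a tie has probability at most $G2^{-\lambda}$. Because $r_0$ and $r_1$ are rounded down, no list of outcomes is more likely than it is with ideal coins. Hence an alarm has probability $O(L)2^{-\lambda}$, and the good set has the stated size.

\emph{Its cost.} The outcomes do not depend on $V$. They and $y$ are obtained from the forward circuit, with $O(\lambda)$ further gates per coin slot. A fair slot leaves $V$ unchanged. The final $V$ is therefore a mixed-radix number with $G+1$ digits and $O(G\lambda+\lambda)$ bits. Apart from one routing, only windows of this length are read from or written to the register. The digits of $U^*$ stay in place, and those in front of the new $V$ are cleared. The facts in Section~\ref{sec:models} give the stated cost.

To invert, obtain the outcomes from the backward circuit and the enable bits from the forward circuit. These determine the radices. Decode $\floor{Z'/2^{b^*}}$ in this mixed radix, rebuild the words, and write them back. Finally, run the fast procedure on the result, and fail unless it returns $(y,Z')$.

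\emph{Extension to a bijection.} First permute $[Y2^b]$ by rearranging the digits of $U$ so that the words appear in slot order, and fix the rest of $[M]$. For a list $u$ of outcomes, let $\pi_u$ be its probability with ideal coins. By losslessness, $\pi_u$ is a sum of values $P^B(y)$, so $M\pi_u$ is an integer. For each incomplete $u$ we define a bijection
\[
[M\pi_u]\to[M\pi_{u0}]\sqcup[M\pi_{u1}].
\]
Their composition is $\Phi$, since complete lists correspond one-to-one to arrays $y$.

Put $E_u=Y2^b$ for the empty list. If no alarm has been raised after $u$, put $E_{ui}=E_ur_i2^{-w}$, with $r_i$ and $w$ taken from the next slot. By induction $E_u\le M\pi_u$. An integer in $[E_u]$ has the form $(V2^w+W)2^{b'}+U'$, where $U'$ holds the $b'$ digits that follow the next word. Unless $W$ is a tie, rule~\eqref{eq:toss} gives an outcome $i$ and a new value $V'$, and we send the integer to $V'2^{b'}+U'$ in $[M\pi_{ui}]$. This maps the integers of $[E_u]$ without a tie bijectively onto $[E_{u0}]\sqcup[E_{u1}]$.

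The remaining arguments are the ties and the integers of $[E_u,M\pi_u)$. The remaining values form two intervals of the same total size. Match them in increasing order. After an alarm, match all of $[M\pi_u]$ in increasing order. Ranks in all these sets are given by elementary arithmetic, and $y$ determines its run in polynomial time. So $\Phi$ and $\Phi^{-1}$ take polynomial time, and $\Phi$ agrees with the fast procedure on good integers.
\end{proof}

\subsection{Serving Adaptive Requests}

The sampler does not know which dice will be requested. It therefore rolls every die at every position, hands out the rolls that are requested, and runs the generator backward on the others.

\begin{lemma}[Fast rounds]\label{lem:round}
Let $C_1=C_0+c\ceil{\log m}+1$. A round of length $L$ and depth $d=\ell(\mu)+C_1L$ admits a bijection $\Psi$ with the following properties.
\begin{enumerate}
\item Each request is answered before the next one is received, and $\Psi$ is computable in time polynomial in $N$.
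\item Given the earlier outputs, the round can be performed at cost $O(L)+L^{0.9}\lambda^{O(1)}$, except for a detected failure of probability $O(L)2^{-\lambda}$. It touches only the digits of $z$ at positions $\ell(\mu),\dots,d$, held in a register of $O(L)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2^d\mu\ge2^{C_1L}\ge2^\lambda m^{cL}$, the integer $M$ of Definition~\ref{def:round} satisfies
\begin{equation}\label{eq:M}
M\ge(1-2^{-\lambda})2^d\mu .
\end{equation}
For $\nu=\mu$ or $\nu=\mu q(x)$, put
\[
Y(\nu)=\floor{2^{\ell(\nu)+\lambda}\nu}-2,\qquad b(\nu)=d-\ell(\nu)-\lambda .
\]
We have $\ell(\nu)\le\ell(\mu)+L\ceil{\log m}$, so $b(\nu)\ge C_0L$. From $2^\lambda\le2^{\ell(\nu)+\lambda}\nu<2^{\lambda+1}$ we get
\begin{equation}\label{eq:Y}
(1-3\cdot2^{-\lambda})\,2^d\nu\le Y(\nu)2^{b(\nu)}\le(1-2^{-\lambda})\,2^d\nu .
\end{equation}

Let $\Phi$ be the bijection of Lemma~\ref{lem:gen} for the tuple $A=([L],\dots,[L])$ and the parameters $Y(\mu),b(\mu),M$. A possible output $x$ of the round determines the requests $(j_i)_{i\in[L]}$, and hence the sets $B_j=\{i:j_i\ne j\}$. Let $\Phi_x$ be the bijection for this tuple $B$ and the parameters $Y(\mu q(x)),b(\mu q(x)),Mq(x)$. The hypotheses of the lemma hold by~\eqref{eq:M} and~\eqref{eq:Y}, and because $Mq(x)$ is a multiple of $m^{(c-1)L}=m^{|B|}$. Define $\Psi(Z)=(x,Z')$ as follows.
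\begin{enumerate}
\item Compute $(y,Z_1)=\Phi(Z)$.
\item For each $i\in[L]$ in turn, receive $j_i$ and answer $x_i=y_{j_i,i}$.
\item Let $y'$ be the array of unused symbols, and compute $Z'=\Phi_x^{-1}(y',Z_1)$.
\end{enumerate}
The map $y\mapsto(x,y')$ is a bijection, and $MP^A(y)=Mq(x)P^B(y')$. Hence $\Psi$ is a bijection of the form~\eqref{eq:psi}, and the first property holds.

Let $z$ and $z'$ be the points held before and after the round. The point $z$ is uniform on $[0,\mu)$. By~\eqref{eq:Y}, $\floor{2^dz}$ is good for $\Phi$ except with probability $O(L)2^{-\lambda}$. Given $x$, the point $z'$ is uniform on $[0,\mu q(x))$, so in the same way $\floor{2^dz'}$ is good for $\Phi_x$ except with probability $O(L)2^{-\lambda}$. If both are good, the round takes its first branch and both fast evaluations succeed. Their parameters come from Lemma~\ref{lem:digits}, and $M$ is never computed. Selecting the answers and updating the multiplicities cost $O(L)$.
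\end{proof}

Put $C_2=\ceil{(C_1+1)/\kappa}+1\ge2$. A round of Lemma~\ref{lem:round} satisfies~\eqref{eq:safe} whenever $R\ge C_2L$.

\section{Implementation}\label{sec:impl}

\subsection{Online Sampling in Linear Time}

\begin{theorem}[Optimal entropy in linear time]\label{thm:online}
For every set of dice in Problem~\ref{prob} there is a multitape Turing machine that, given $N$, serves the requests online and has the following properties for every controller.
\begin{enumerate}
\item Its output has exactly the distribution $p$, and its DDG tree is entropy optimal. In particular, it reads fewer than $H(p)+2$ flips on average.
\item Its expected number of steps, including all precomputation, is $O(N)$.
\item With probability $1-N^{-\omega(1)}$, it takes $O(N)$ steps and uses $(\log N)^{O(1)}$ space.
\end{enumerate}
\end{theorem}

\begin{proof}
For $N$ below a constant, use only steps with exact arithmetic. Otherwise let $\lambda=\ceil{\log^2N}$ and $L=\lambda^C$. Here $C\ge12$ is a constant so large that the cost in Lemma~\ref{lem:round} is $O(L)$. Perform rounds of length $L$ while at least $C_2L$ requests remain, and then perform steps. Theorem~\ref{thm:look} gives the first property.

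Use the fast procedures of Lemmas~\ref{lem:step} and~\ref{lem:round} until one fails. From then on, compute the same maps with exact arithmetic. This changes neither the outputs nor the flips that are read. In particular, if the failure occurs in $\Phi_x^{-1}$, the answers already given in that round are correct, and only $\Phi_x^{-1}$ is recomputed.

Suppose that nothing fails. There are at most $N/L$ rounds, each taking time $O(L)$. The precomputation and the final $O(L)$ steps take time $L^{O(1)}$. Between operations the machine stores its precomputed tape, $O(1)$ counters, and the $O(L)$ known digits of $z$ from position $\ell(\mu)$ onward. So the time is $O(N)$ and the space is $L^{O(1)}$. A failure has probability $\delta=O(N)2^{-\lambda}=N^{-\omega(1)}$, which proves the third property.

A run that reads $t$ flips takes time $(N+t)^{O(1)}$ even with exact arithmetic. By Theorem~\ref{thm:ky}, $\Pr(t>s)\le n^N2^{-s}$, so this running time has second moment $N^{O(1)}$. By the Cauchy--Schwarz inequality, runs with a failure contribute $N^{O(1)}\sqrt\delta=o(1)$ to the expected time.
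\end{proof}

\subsection{Sampling by Linear-Size Circuits}

A controller has \emph{size} $S$ if one circuit with $S$ gates computes all of $j_1,\dots,j_N$, and $j_i$ is connected to no inputs other than $x_1,\dots,x_{i-1}$. For independent rolls and for Markov chains, $S=O(N)$.

\begin{theorem}[Optimal entropy in linear size]\label{thm:circuit}
Let $N\ge2$ and $\lambda\ge\log N$, and let the controller have size $S$. There are an entropy-optimal DDG tree $T$ for $p$ and a circuit with
\[
S+O(N)+\lambda^{O(1)}
\]
gates, whose inputs are the first $O(N+\lambda)$ flips. The circuit either returns the label and the depth of the leaf of $T$ that these flips reach, or reports failure. It fails with probability at most $2^{-\lambda}$. If the requests are fixed in advance, its depth is $\lambda^{O(1)}$.
\end{theorem}

\begin{proof}
Multiply $\lambda$ by a large constant. It then suffices to bound the failure probability by $O(N)2^{-\lambda}$. While the number $R$ of remaining requests exceeds $\lambda^{13}$, perform a round of length $L=\floor{R/C_2}\ge\lambda^{12}$. Then perform steps. Theorem~\ref{thm:look} shows that the resulting tree $T$ is optimal and that the last step reveals the depth of the leaf. The successive values of $R$ are fixed in advance. They decrease geometrically, and each is at least half of the one before.

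The position $\ell(\mu)$ varies from run to run, and we cannot afford arbitrary shifts of the digits of $z$. Before each round, and before the first step, the circuit holds an integer $a$ with $a<\ell(\mu)\le a+R$ and a register for the positions
\[
a+1,\ \dots,\ a+(C_1+1)R+\lambda .
\]
The register is correct through position $\ell(\mu)+C_1R+\lambda$. Initially $a=-1$, and the register holds a zero followed by the flips.

In a round the register has $O(L)$ bits and contains all the digits that Lemma~\ref{lem:round} touches. Afterward $R'=R-L$ requests remain, and the new mass satisfies $\ell(\mu')\le\ell(\mu)+C_1L$. So the register is still correct through position $\ell(\mu')+C_1R'+\lambda$. Choose $a'=a+sR'$, with $s\ge0$ an integer, so that $a'<\ell(\mu')\le a'+R'$. Since $R'\ge R/2$, the integer $s$ is bounded by a constant. The new register is thus one of $O(1)$ fixed substrings of the old one, padded with zeros, and is selected with $O(R)$ gates. All these offsets are functions of the outputs so far, as Theorem~\ref{thm:look} requires.

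By Lemma~\ref{lem:round}, the $O(\log N)$ rounds use $O(N)+N^{0.9}\lambda^{O(1)}$ gates in total, and $N^{0.9}\lambda^{O(1)}\le N+\lambda^{O(1)}$. There are at most $\lambda^{13}$ steps. The last register has $\lambda^{O(1)}$ bits and contains every digit that they touch, so they use $\lambda^{O(1)}$ gates. A single copy of the controller supplies all the requests. The failure probabilities sum to $O(N)2^{-\lambda}$. With fixed requests, each of the $\lambda^{O(1)}$ operations has depth $\lambda^{O(1)}$.
\end{proof}

For $S=O(N)$ the size is linear up to $\lambda=N^\gamma$, for some $\gamma>0$. For independent rolls, $\lambda=\ceil{\log^2N}$ gives linear size and polylogarithmic depth together. When the circuit fails, exact arithmetic follows the same tree $T$ on the same flips, so exactness need not be given up.

\subsection{Real Probabilities}

If a small statistical error is acceptable, Section~\ref{sec:lossless} alone gives constants that do not depend on the probabilities.

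\begin{theorem}[Arbitrary real probabilities]\label{thm:real}
Let $Q$ be any distribution on $n\ge2$ outcomes, and let $\lambda\ge\max\{4,\log(nN)\}$. The following hold with absolute constants, for circuits whose output is within statistical distance $2^{-\lambda}$ of $Q^N$.
\begin{enumerate}
\item There is such a circuit with $O(N\log^2n)+(n\lambda)^{O(1)}$ gates and at most $NH(Q)+O(n^2\lambda^{1.1}N^{0.9})$ input flips.
\item If $n=2$, there is one with $O(N+\lambda\log^{10}\lambda)$ gates and at most $NH(Q)+O(\lambda^{0.1}N^{0.9}+\lambda)$ input flips.
\item If $Q=\mathrm{Bernoulli}(1/3)$, every such circuit has $\Omega(N+\lambda)$ gates.
\end{enumerate}
\end{theorem}

\begin{proof}
For the upper bounds, multiply $\lambda$ by a large constant, so that an error of $(nN)^{O(1)}2^{-\lambda}$ is acceptable. Take the forward circuit of $\Stream(Q,N)$ and feed its fair slots with flips. Feed each coin slot with the conjunction of its enable bit and an independent bit of the right bias. The error is at most the alarm probability $\delta$. By losslessness, a value returned without an alarm has probability at most $2^{-F}$. Hence $NH(Q)\ge(1-\delta)F$, and $F\le NH(Q)+1$. Approximating each biased bit by a comparison with $\lambda$ flips proves the first claim.

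For the second claim, use $\Bits$ directly (a point mass needs no circuit). Each call of length greater than $\lambda$ has at least $\lambda$ coin slots in the direct draws at the root of its class tree. It uses $O(1)$ distinct biases, counting those of its subcalls of length at most $\lambda$. So the coin slots fall into $O(G/\lambda+1)$ groups, each having one bias and at most $\lambda$ slots.

We serve each group by lazy comparison, as in~\cite{CSU}. To produce a biased bit, compare flips with the digits of the bias until they differ. By Hoeffding's inequality, $8\lambda$ flips yield $\lambda$ bits except with probability $2^{-\lambda}$. A machine that is given $8\lambda$ digits of the bias does this in $O(\lambda)$ steps. It is simulated by $O(\lambda\log\lambda)$ gates, by the theorem of Pippenger and Fischer~\cite{PF}. The total size is
\[
O\bigl(N+(\lambda^{0.1}N^{0.9}+\lambda)\log\lambda\bigr)=O(N+\lambda\log^{10}\lambda).
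\]

For the third claim, an output of a circuit with $s$ gates depends on at most $s+1$ inputs. Its bias therefore differs from $1/3$ by at least $2^{-s-1}/3$, so $s\ge\lambda-3$. Also, an error below $1/6$ means that no output is an input or a constant and that no two outputs coincide. So $s\ge N$.
\end{proof}

In particular, once $N\ge\lambda\log^{10}\lambda$, two semi-honest parties running the protocol of~\cite{GMW} can obtain shares of $N$ biased coins with $O(1)$ oblivious transfers per coin.

\section{Remarks}\label{sec:remarks}

\paragraph*{Unknown Horizon}
The sampler of Theorem~\ref{thm:online} reads polylogarithmically many flips ahead, so it is optimal at time $N$ and not at every earlier time. A sampler made only of steps is optimal at all times, and Lemma~\ref{lem:step} gives it polylogarithmic cost per roll. We do not know whether constant cost per roll is possible with a bounded toll at every time.

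\paragraph*{Dice as Input}
The constants in Theorems~\ref{thm:online} and~\ref{thm:circuit} depend on the dice. These theorems close the gap to the Knuth--Yao optimum for long sequences, and they do not address the single-draw question of~\cite{ALDR}, where the weights are the input. For sequences with arbitrary input weights, Lemma~\ref{lem:digits} would have to compare products of powers with unboundedly many bases. The polynomial-time algorithms for that task in~\cite{ESY} rest on number-theoretic conjectures.

\paragraph*{Practical Parameters}
We have not optimized any exponent, and rounds are used only when $L\ge\lambda^{12}$. Theorem~\ref{thm:look} has no such restriction and allows any bijection $\Psi$. It would be interesting to find one that makes exactly optimal sampling competitive on current hardware.

\appendix[Proof of Lemma~\ref{lem:route}]

Pad $L$ to $s^2$, where $s$ is a power of two. For $s$ below a constant, use any rule. We need two families of expanders, both constructible in polynomial time.
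\begin{itemize}
\item There are constants $D$ and $0<\beta<1$ such that, for all large $s$, some bipartite graph $\Gamma$ has $s$ left vertices of degree $D$ and $s/8$ right vertices, and every set $S$ of at most $\beta s$ left vertices has at least $3D|S|/4$ neighbors~\cite{CRVW}.
\item There are $O(1)$ permutations $\sigma$ of $[s^2]$ such that, for any two sets $A',B'$ of size at least $\beta^2s^2$, some $\sigma(A')$ meets $B'$. This follows from the expander mixing lemma, applied to a constant power of the Margulis--Gabber--Galil graph~\cite{HLW}.
\end{itemize}

\emph{Matching most positions.} Go through the permutations in turn. For each one, match every unmatched $a\in A$ to $\sigma(a)$ if this is an unmatched element of $B$. This takes $O(L)$ gates. The unmatched sets $A'$ and $B'$ have equal size, and no $\sigma(A')$ meets $B'$. Their size is therefore less than $\beta^2s^2$.

\emph{Compacting the rest.} We compute an injection $A'\to[L/4]$. View $[L]$ as an $s\times s$ array, and call a row \emph{heavy} if it contains more than $\beta s$ elements of $A'$. Fewer than $\beta s$ rows are heavy. Partition $A'$ into $2s$ sets. Each row contributes its elements of $A'$ if it is not heavy, and the empty set otherwise. Each column contributes its elements of $A'$ in heavy rows. Every one of these sets can be regarded as a set of at most $\beta s$ left vertices of $\Gamma$. It suffices to match each of them into its own copy of the right side of $\Gamma$, since these copies have $2s\cdot s/8=L/4$ vertices in total.

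For a set $S$ of left vertices, a \emph{private} neighbor is one that is adjacent to only one vertex of $S$. Let $S^-$ be the set of vertices of $S$ with no private neighbor. If $|S|\le\beta s$, then at least $2\cdot3D|S|/4-D|S|=D|S|/2$ right vertices receive exactly one edge from $S$. Hence $|S^-|\le|S|/2$. The private neighbors and $S^-$ are found with $O(s)$ gates.

Iterating $S\mapsto S^-$ separately on each of the $2s$ sets would cost a logarithmic factor, so we merge the sets as they shrink. Place them at the leaves of a complete binary tree, and attach a path of $\log s$ further nodes above its root. At each node $v$ that is not a leaf, let $S_v$ be the union of $S_u^-$ over the children $u$ of $v$. By induction $|S_v|\le\beta s$ everywhere, and the set at the top of the path is empty.

Now define a matching of each $S_v$, from the top down. A vertex with a private neighbor takes the first one. A vertex of $S_v^-$ belongs to the set at the parent of $v$ and takes the partner that it has there. Partners of the second kind are distinct by induction. They differ from partners of the first kind, which are adjacent to no other vertex of $S_v$. There are $O(s)$ nodes, each costing $O(s)$ gates. All the matchings are thus computed, as one bit per edge, in size $O(L)$ and depth $O(\log^2L)$.

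\emph{Recursion.} Compact $B'$ in the same way, and recursively obtain a bijection between the two images in $[L/4]$. Data moves along the chosen edges in either direction with $O(1)$ gates per edge. The total size is $O(L+L/4+\cdots)=O(L)$, and the depth is $O(\log^3L)$.\hfill$\square$

\end{document}
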